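\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\longrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\mmod}{{\rm mod}\mbox{-}}
\newcommand{\add}{{\rm add}\mbox{-}}
\newcommand{\op}{{\rm op}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\Alg}{{\rm Alg}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{\mathbf{R}{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\HH}{{\rm HH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
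\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deformations and $n\Z$-cluster tilting modules]{Deformations of algebras with $n\Z$-cluster tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a fractionally Calabi-Yau algebra of finite global dimension over an algebraically closed field of characteristic zero. We prove a Bogomolov-Tian-Todorov theorem for $\La$: its deformations are unobstructed, they are again fractionally Calabi-Yau, and the Gerstenhaber bracket on its Hochschild cohomology is zero. It follows that the fractionally Calabi-Yau $n$-representation-finite algebras form a smooth open subscheme of the scheme of algebras. Moreover, for $n\geq 3$, the Iwanaga-Gorenstein algebras with an $n\Z$-cluster tilting module form an open subscheme, which is also smooth at the $n$-fold trivial extensions of the former algebras. For $2$-cluster tilting modules, openness is shown to fail.
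\end{abstract}

\maketitle

\section{Introduction}
Throughout $k$ is an algebraically closed field of characteristic zero. The unital associative multiplications on $k^d$ are the points of a scheme $\Alg_d$ of finite type. A fundamental theorem of Gabriel \cite{G} says that the algebras of finite representation type form an open subset of $\Alg_d$. By Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS}, this subset consists of finitely many isomorphism classes.\\

In Iyama's higher Auslander-Reiten theory \cite{I1}, finite representation type is replaced by the existence of an $n$-cluster tilting module. The best homological behaviour is found for the $n\Z$-cluster tilting modules of Iyama and Jasso \cite{IJ}. Asadollahi, Hafezi and Sadeghi \cite{AHS} and Kvamme \cite{Kv} showed that, over an Iwanaga-Gorenstein algebra, such a module induces $n\Z$-cluster tilting subcategories of the category of Gorenstein projective modules and of the singularity category. The basic examples lie at the two ends of this theory. They are the $n$-representation-finite algebras, that is, the algebras of global dimension at most $n$ with an $n$-cluster tilting module, and the self-injective algebras built from them by Darp\"o and Iyama \cite{DI}.

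As is pointed out in \cite{AHS}, module categories seldom have cluster tilting subcategories. For $n\geq 2$, however, the examples can vary continuously. For instance, the canonical algebras of tubular type $(2,2,2,2)$ form a one-parameter family of $2$-representation-finite algebras. So Gabriel's question acquires a second half. Is a deformation of an example again an example? And does every infinitesimal deformation come from an actual family? The second question is the harder one, because the obstructions lie in $\HH^3(\La)$, which need not vanish.

We approach it through the Serre functor. An algebra $\La$ of finite global dimension is called fractionally Calabi-Yau if a positive power of the Serre functor of its derived category is a shift. Herschend and Iyama \cite{HI} proved that every connected $n$-representation-finite algebra has this property up to a twist by an automorphism of $\La$, and asked whether the twist can be removed. It can be removed when $\Out(\La)$ is finite, see \cite{CDIM}, and we know of no $n$-representation-finite algebra for which it cannot. Conversely, Chan, Iyama and Marczinzik \cite{CIM} showed that every fractionally Calabi-Yau algebra of finite global dimension is the stable $n$-Auslander algebra of an $n$-representation-finite algebra, for some $n$. Our main result is the following.\\

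\noindent {\bf Theorem 1.} Let $\La$ be a fractionally Calabi-Yau algebra of finite global dimension, and let $d=\dim_k\La$.
\begin{itemize}
\item[$(1)$] Every deformation of $\La$ over an artinian local base $R$ is fractionally Calabi-Yau of the same dimension, and its Hochschild cohomology is free over $R$.
\item[$(2)$] The deformations of $\La$ are unobstructed, that is, $\Alg_d$ is smooth at $\La$.
\item[$(3)$] The Gerstenhaber bracket on $\HH^*(\La)$ is zero.\\
\end{itemize}

In particular, the identity component of $\Out(\La)$ is commutative. Together with semicontinuity arguments, Theorem 1 gives the following higher version of Gabriel's theorem. Here $T_n(\La)$ denotes the $n$-fold trivial extension of $\La$.\\

\noindent {\bf Theorem 2.}
\begin{itemize}
\item[$(1)$] For $n\geq 1$, the fractionally Calabi-Yau $n$-representation-finite algebras form a smooth open subscheme of $\Alg_d$.
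\item[$(2)$] For $n\geq 3$, the algebras with an $n$-cluster tilting module form an open subscheme of $\Alg_d$. So do the algebras with an $n\Z$-cluster tilting module, and the Iwanaga-Gorenstein algebras among these.
\item[$(3)$] Let $n\geq 3$ and let $\La$ be a basic algebra as in $(1)$, of global dimension $n$. Then $T_n(\La)$ has a smooth open neighbourhood consisting of self-injective algebras with an $n\Z$-cluster tilting module.\\
\end{itemize}

Thus, for the algebras in $(1)$ and $(3)$, every class in $\HH^2$ is tangent to an algebraic family of algebras with $n\Z$-cluster tilting modules. The paper ends with the observation that the existence of a $2$-cluster tilting module is not an open condition. So the existence of an $n$-cluster tilting module is an open condition precisely when $n\neq 2$.

The geometric model for Theorem 1 is Ran's extension \cite{Ra} of the Bogomolov-Tian-Todorov theorem to manifolds with torsion canonical bundle, and we use the $T^1$-lifting method of Ran and Kawamata \cite{Ra,Kaw}. For smooth and proper Calabi-Yau categories, unobstructedness goes back to Katzarkov, Kontsevich and Pantev \cite{KKP}, see also Iwanari \cite{Iw}. Those results do not apply directly here, since the derived category of a non-semisimple algebra of finite global dimension is never Calabi-Yau. We pass to a cyclic cover of a tensor power of $\La$. Categorical cyclic covers appear in the work of Kuznetsov and Perry \cite{KP}, and the obstruction theory behind them in that of Bayer and Perry \cite{BP}. The deep input is the degeneration theorem of Kaledin \cite{Ka}, in the relative form due to Mathew \cite{Ma}. A deformation of $\La$ is at first only twisted fractionally Calabi-Yau, so its Serre functor need not define a cyclic cover. We correct the Serre functor by a root of the twist, and then deduce from the degeneration theorem that the twist was trivial.

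Let us also say what is not proved. We do not settle the question of Herschend and Iyama, so the words `fractionally Calabi-Yau' cannot at present be dropped from Theorem 2$(1)$. We do not claim that the open sets in Theorem 2$(2)$ are smooth everywhere.\\

\noindent {\bf Conventions.} $\La$ is a finite dimensional $k$-algebra, $\mmod\La$ is the category of finitely generated right $\La$-modules and $D=\Hom_k(-,k)$. A \emph{test ring} is a commutative artinian local $k$-algebra $R$ with maximal ideal $\fm$ and residue field $k$. For an $R$-algebra $B$ we put $B^e=B^{\op}\otimes_RB$, and Hochschild homology and cohomology are taken relative to $R$. For $X$ in the derived category $\D(B^e)$, we write $X^j$ for its $j$-th derived tensor power over $B$. If $\psi$ is an automorphism of $B$, then $X_\psi$ and ${}_\psi X$ denote $X$ with the right, respectively left, action twisted by $\psi$. Points of schemes are closed points.

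\section{Cluster tilting modules and fractionally Calabi-Yau algebras}
We collect the definitions and the known results that will be used.

\begin{definition}
A module $M\in\mmod\La$ is called \emph{$n$-cluster tilting} if
\begin{align*}
\add M&=\{X\in\mmod\La\mid \Ext^i_\La(M,X)=0 \text{ for all } 0<i<n\}\\
&=\{X\in\mmod\La\mid \Ext^i_\La(X,M)=0 \text{ for all } 0<i<n\}.
\end{align*}
It is called \emph{$n\Z$-cluster tilting} if moreover $\Ext^i_\La(M,M)=0$ for all $i\notin n\Z$. The algebra $\La$ is \emph{$n$-representation-finite} if $\gldim\La\leq n$ and $\La$ has an $n$-cluster tilting module. This module is then $n\Z$-cluster tilting.
\end{definition}

\begin{proposition}\label{Criteria}
\begin{itemize}
\item[$(i)$] $M$ is $n$-cluster tilting if and only if $\La\oplus D\La\in\add M$, $\Ext^i_\La(M,M)=0$ for $0<i<n$, and $\gldim\End_\La(M)\leq n+1$.
\item[$(ii)$] An $n$-cluster tilting module $M$ is $n\Z$-cluster tilting if and only if $\Ext^i_\La(M,M)=0$ for $n<i<2n$.
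\item[$(iii)$] Let $\gldim\La\leq n$. Then $\La$ is $n$-representation-finite if and only if, for every indecomposable injective module $I$, there is $j\geq 0$ such that $I\lot_\La(D\La)^j[-nj]$ is isomorphic to a projective module.
\end{itemize}
\end{proposition}

\begin{proof}
For $(i)$ see \cite{I1}. The condition in $(ii)$ says that $\Om^nM\in\add M$, so \cite[Definition-Proposition 2.15]{IJ} applies. For $(iii)$ see \cite[Theorem 3.1]{IO} or \cite[Proposition 2.6]{HIO}, applied to $\La^{\op}$.
\end{proof}

\begin{definition}
Let $l\geq 1$ and $m$ be integers. An algebra $\La$ of finite global dimension is \emph{fractionally Calabi-Yau of dimension $(m,l)$} if $(D\La)^l\simeq\La[m]$ in $\D(\La^e)$.

A \emph{deformation} of an algebra $\La$ over a test ring $R$ is an $R$-algebra $A$, free over $R$, with an isomorphism $A\otimes_Rk\simeq\La$. We put $\omega_A=\Hom_R(A,R)$, and say that $A$ is \emph{fractionally Calabi-Yau of dimension $(m,l)$} if $\omega_A^l\simeq A[m]$ in $\D(A^e)$.
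\end{definition}

A dg $R$-algebra $C$ is called \emph{smooth} if it is perfect over $C^e$, and \emph{proper} if it is perfect over $R$. Here $C$ is taken to be homotopically projective over $R$. Since $k$ is algebraically closed, $\gldim\La$ is the projective dimension of $\La$ over $\La^e$. A minimal projective bimodule resolution of a deformation $A$ reduces modulo $\fm$ to one of $\La$. So, if $\gldim\La<\infty$, every deformation of $\La$ is smooth and proper.

\begin{theorem}{\rm (See \cite{Ka} and \cite[Theorem 1.3]{Ma})}\label{Degeneration}
Let $R$ be a commutative $\Q$-algebra and $C$ be a smooth and proper dg $R$-algebra. Then each $\HH_i(C)$ is a finitely generated projective $R$-module, and the Hodge-to-de Rham spectral sequence of $C$ degenerates. In particular, Connes' operator $\mathsf d:\HH_i(C)\rt\HH_{i+1}(C)$ is zero.
\end{theorem}

We also need two standard facts on the Hochschild complex of a dg algebra $C$.

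\begin{remark}\label{Calculus}
\begin{itemize}
\item[$(i)$] An automorphism $\tau$ of $C$ acts on the Hochschild chain complex with coefficients in $C_\tau$ by $\tau\otimes\cdots\otimes\tau$. This action is homotopic to the identity, through the twisted Connes operator, see \cite{GJ}.
\item[$(ii)$] Let $\iota_x$ denote the action of $x\in\HH^*(C)$ on $\HH_*(C)$ by the cap product. Then $\iota_{[x,y]}=\pm[[\mathsf d,\iota_x],\iota_y]$ for all homogeneous $x,y$, see \cite{TT}.
\end{itemize}
\end{remark}

\section{Cyclic covers}
Throughout the section, $R$ is a test ring, $B$ is a smooth $R$-algebra which is free of finite rank over $R$, and $G\in\D(B^e)$ satisfies $G^l\simeq B$ for some $l\geq 1$. We put $L=l^2$. Our first aim is the following theorem.

\begin{theorem}\label{Free}
The $R$-module $\HH_i(B,G)$ is free for every $i\in\Z$.
\end{theorem}

The proof rests on two propositions.

\begin{proposition}\label{Cover}
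There is a $\Z/L$-graded dg $R$-algebra $C=\bigoplus_{j\in\Z/L}C_j$ with the following properties.
\begin{itemize}
\item[$(i)$] The dg algebra $C_0$ is quasi-isomorphic to $B$, in such a way that the bimodule $C_1$ corresponds to $G$.
\item[$(ii)$] The multiplication maps $C_i\lot_{C_0}C_j\rt C_{i+j}$ are quasi-isomorphisms.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U$ be the group of units of the centre of $B$, written additively. If $X$ is an invertible object of the monoidal category $\D(B^e)$, then $\Hom(X,X[i])\simeq\HH^i(B)$. So $X$ has automorphism group $U$ and has no self-extensions of negative degree.

For $j\in\Z/l$ put $G_j=G^j$, where $0\leq j<l$. These objects are invertible. Choose isomorphisms $\mu_{ij}:G_i\lot_BG_j\rt G_{i+j}$, taking the canonical ones if $i=0$ or $j=0$. Their failure to be associative is a normalized $3$-cocycle of $\Z/l$ with values in $U$, where the generator $g$ of $\Z/l$ acts on $U$ through $G$. By changing the $\mu_{ij}$ one can change this cocycle by any normalized coboundary.

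We claim that the inflation map $H^3(\Z/l,U)\rt H^3(\Z/L,U)$ is zero. Each of these groups is the kernel of the respective norm map modulo $(g-1)U$. Comparing the periodic resolutions of the two cyclic groups, one sees that inflation in degree $3$ is induced by multiplication by $L/l=l$. Now $lx\equiv(1+g+\cdots+g^{l-1})x$ modulo $(g-1)U$, and the claim follows. Hence, after passing to $\Z/L$, the $\mu_{ij}$ can be chosen to be associative. They then define a monoidal functor from the discrete monoidal category $\Z/L$ to the groupoid of invertible objects of $\D(B^e)$.

Consider the $\infty$-groupoid of invertible objects in the monoidal $\infty$-category of $B$-bimodules. For $i\geq 2$, its $i$-th homotopy group at any point is $\HH^{1-i}(B)=0$. So it is monoidally equivalent to the ordinary groupoid just considered, and our functor is a monoidal functor into the $\infty$-category of bimodules. Composing with the lax monoidal forgetful functor to complexes of $R$-modules, we get a $\Z/L$-graded associative algebra object satisfying $(i)$ and $(ii)$. By rectification \cite[Section 4.1.8]{Lu}, it is represented by a cofibrant $\Z/L$-graded dg $R$-algebra.
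\end{proof}

We fix such an algebra $C$. Its grading induces a $\Z/L$-grading on Hochschild homology and cohomology with coefficients in a graded bimodule. We call this grading the \emph{weight} and indicate it by a subscript on the right.

\begin{proposition}\label{Sector}
The dg algebra $C$ is smooth and proper, and the natural map
\[\HH_*(C_0,C_1)\rt\HH_*(C)_1\]
is an isomorphism.
\end{proposition}

\begin{proof}
Each $C_j$ is an invertible $B$-bimodule, hence is perfect over $B$ and over $R$. So $C$ is proper.

Let $\zeta\in k$ be a primitive $L$-th root of unity and let $\sigma$ be the automorphism of $C$ which acts on $C_j$ by $\zeta^j$. Consider the morphism of graded $C$-bimodules
\begin{equation}\label{Galois}
C\lot_{C_0}C\rt\bigoplus_{a\in\Z/L}C_{\sigma^a},\qquad x\otimes y\longmapsto(x\sigma^a(y))_a .
\end{equation}
In weight $w$, it is the sum over $j$ of the quasi-isomorphisms $C_{w-j}\lot_{C_0}C_j\rt C_w$, followed by the invertible matrix $(\zeta^{aj})_{a,j}$. So \eqref{Galois} is a quasi-isomorphism. Its source is $C_0\lot_{C_0^e}C^e$, which is perfect because $B$ is smooth. Hence the direct summand $C$ is perfect, that is, $C$ is smooth.

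Applying $C\lot_{C^e}-$ to \eqref{Galois} and taking the part of weight $1$, we get
\[\HH_*(C_0,C_1)\simeq\bigoplus_{a\in\Z/L}\HH_*(C,C_{\sigma^a})_1 ,\]
where the component for $a=0$ is the natural map. On the $a$-th summand, $\sigma^a$ acts as multiplication by $\zeta^a$. By Remark \ref{Calculus}$(i)$, it also acts as the identity. So the summands with $a\neq 0$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Free}]
By the two propositions, $\HH_i(B,G)$ is a direct summand of $\HH_i(C)$. The latter is finitely generated projective by Theorem \ref{Degeneration}, and $R$ is local.
\end{proof}

When $G$ is a shift of the Serre bimodule, the cover is Calabi-Yau. This has the following consequence.

\begin{proposition}\label{Bracket}
Assume that $R=k$ and $G=DB[-m]$ for an integer $m$. Then the Gerstenhaber bracket on $\HH^*(B)$ is zero.
\end{proposition}

\begin{proof}
For a graded dg $C$-bimodule $M$, restriction of cochains gives a map
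\[\rho_M:\HH^*(C,M)_0\rt\HH^*(C_0,M_0),\]
which is natural in $M$. Let $M=DC$, graded by $M_j=D(C_{1-j})$. Then $\rho_M$ is the $k$-dual of the map in Proposition \ref{Sector}, so it is bijective. Since $M_0=D(C_1)\simeq C_0[m]$, there is a morphism $f:C[m]\rt M$, in the derived category of graded bimodules, whose component of weight $0$ is an isomorphism.

For every graded right dg $C$-module $N$, the action map $N_j\lot_{C_0}C_{-j}\rt N_0$ is a quasi-isomorphism. Indeed, this holds for the weight shifts of $C$ by Proposition \ref{Cover}$(ii)$, and these generate the derived category of graded modules. Since $C_{-j}$ is invertible, $N$ is acyclic as soon as $N_0$ is. Taking for $N$ the cone of $f$, we see that $f$ is an isomorphism.

It follows that $D\HH_*(C)\simeq\HH^*(C,DC)$ is a free $\HH^*(C)$-module of rank one. So $\HH^*(C)$ acts faithfully on $\HH_*(C)$. By Theorem \ref{Degeneration} and Remark \ref{Calculus}$(ii)$, every bracket $[x,y]$ acts as zero. Hence the bracket on $\HH^*(C)$ is zero.

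It also follows, by naturality, that $\rho_C:\HH^*(C)_0\rt\HH^*(C_0)$ is bijective. Restriction of cochains of weight $0$ to $C_0$ respects the bracket. So the bracket on $\HH^*(C_0)\simeq\HH^*(B)$ is zero as well.
\end{proof}

\section{Deformations of fractionally Calabi-Yau algebras}
In this section we prove Theorem 1. Throughout the section, $\La$ has finite global dimension and is fractionally Calabi-Yau of dimension $(m,l)$.

\begin{lemma}\label{Twist}
Let $A$ and $A'$ be deformations of $\La$ over a test ring $R$. Let $Y$ be a bounded above complex of finitely generated $A$-$A'$-bimodules such that $Y\lot_Rk\simeq\La$ in $\D(\La^e)$. Then $Y\simeq A_\chi$ for an isomorphism of $R$-algebras $\chi:A'\rt A$ which is the identity modulo $\fm$.
\end{lemma}

\begin{proof}
The ranks of the terms of a minimal $R$-free resolution of $Y$ are the dimensions of the cohomology groups of $Y\lot_Rk$. So $Y$ is isomorphic to a bimodule, free over $R$, with $Y/\fm Y\simeq\La$. Let $y\in Y$ lift $1\in\La$. By Nakayama's lemma, the maps $a\mapsto ay$ and $a'\mapsto ya'$ are bijective. Define $\chi$ by $ya'=\chi(a')y$.
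\end{proof}

Since $\fm$ is nilpotent and $k$ has characteristic zero, the exponential is a bijection from the $R$-linear derivations of $A$ with values in $\fm A$ to the automorphisms of $A$ which are the identity modulo $\fm$.

\begin{theorem}\label{Main}
Let $A$ be a deformation of $\La$ over a test ring $R$. The following hold.
\begin{itemize}
\item[$(i)$] $A$ is fractionally Calabi-Yau of dimension $(m,l)$.
\item[$(ii)$] Each $\HH^i(A)$ is free over $R$. For every quotient test ring $R'$ of $R$, every Hochschild cocycle of $A\otimes_RR'$ lifts to a Hochschild cocycle of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\omega=\omega_A$. The complex $\omega^l[-m]$ reduces to $\La$. So Lemma \ref{Twist} gives $\omega^l\simeq A_\chi[m]$, where $\chi=\exp(\delta)$ for a derivation $\delta$ with values in $\fm A$. Put
\[\psi=\exp(-\delta/l)\qquad\text{and}\qquad X=\omega_\psi=\omega\otimes_AA_\psi .\]
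As ${}_\psi\omega_\psi\simeq\omega$, the bimodules $\omega$ and $A_\psi$ commute up to isomorphism. Hence
\[X^l\simeq\omega^l\otimes_AA_{\psi^l}\simeq A[m].\]

Let $H=\La^{\otimes(l-1)}$, the tensor power over $k$. It has finite global dimension, and $(DH)^l\simeq H[m(l-1)]$. Therefore
\[B=A\otimes_kH\qquad\text{and}\qquad G=(X\otimes_kDH)[-m]\]
satisfy $G^l\simeq B$. By Theorem \ref{Free}, $\HH_*(B,G)$ is free over $R$. By the K\"unneth formula, it is a shift of $\HH_*(A,X)\otimes_k\HH_*(H,DH)$. The second factor is non-zero, being dual to $\HH^*(H)$. So $\HH_*(A,X)$ is free over $R$.

Thus the perfect complex of $R$-modules $A\lot_{A^e}X$ is a direct sum of shifts of $R$. The same is then true of its $R$-dual
\[K=\RHom_{A^e}(A,\Hom_R(X,R))=\RHom_{A^e}(A,{}_\psi A).\]
In particular, $H^0(K)\rt H^0(K\lot_Rk)=\Hom_{\La^e}(\La,\La)$ is surjective. So the identity of $\La$ lifts to a morphism of bimodules $A\rt{}_\psi A$, which is bijective by Nakayama's lemma. Hence $\psi$ is inner and $X\simeq\omega$. This proves $(i)$.

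Now $K\simeq\RHom_{A^e}(A,A)$ is a direct sum of shifts of $R$. So $\HH^i(A)$ is free, and $\HH^i(A)\rt\HH^i(A\otimes_RR')$ is surjective. Coboundaries always lift, and $(ii)$ follows.
\end{proof}

\begin{theorem}\label{Smooth}
The scheme $\Alg_d$ is smooth at $\La$. That is, for every surjection of test rings $R\rt R'$, every deformation of $\La$ over $R'$ lifts to $R$.
\end{theorem}

\begin{proof}
Recall that $\Alg_d$ is open in the scheme of all associative multiplications, so that units can be ignored, and that a bilinear map $\mu$ is associative if and only if $[\mu,\mu]=0$.

Let $s\geq 1$ and let $\mu=\mu_0+t\mu_1+\cdots+t^s\mu_s$, where $\mu_0$ is the multiplication of $\La$ and $[\mu,\mu]\equiv 0$ modulo $t^{s+1}$. Differentiating with respect to $t$, we get $[\mu,\mu']\equiv 0$ modulo $t^s$. So $\mu'$ is a Hochschild $2$-cocycle of the deformation over $k[t]/(t^s)$. By Theorem \ref{Main}$(ii)$, it lifts to a cocycle $\mu'+t^s\gamma$ of the deformation over $k[t]/(t^{s+1})$. Put
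\[\widetilde\mu=\mu+\frac{t^{s+1}}{s+1}\gamma .\]
The polynomial $[\widetilde\mu,\widetilde\mu]$ vanishes at $t=0$. Its derivative is $2[\widetilde\mu,\mu'+t^s\gamma]$, which is zero modulo $t^{s+1}$. Hence $[\widetilde\mu,\widetilde\mu]\equiv 0$ modulo $t^{s+2}$. By induction, every tangent vector of $\Alg_d$ at $\La$ extends to a point with values in $k[[t]]$.

Write the completed local ring of $\Alg_d$ at $\La$ as $k[[x_1,\ldots,x_e]]/I$, where $e$ is the dimension of the tangent space. Assume that $0\neq f\in I$. Choose $v\in k^e$ at which the homogeneous part of $f$ of lowest degree does not vanish. Then $f$ does not vanish on any formal arc with tangent vector $v$, a contradiction. So $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Parts $(1)$ and $(2)$ are Theorems \ref{Main} and \ref{Smooth}. For $(3)$, let $B=\La^{\otimes l}$. Then $(DB[-m])^l\simeq B$, so the bracket on $\HH^*(B)$ is zero by Proposition \ref{Bracket}. The K\"unneth isomorphism respects the Gerstenhaber structures \cite{LZ}. So $x\mapsto x\otimes 1\otimes\cdots\otimes 1$ is an injective map $\HH^*(\La)\rt\HH^*(B)$ which preserves the bracket.
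\end{proof}

\begin{corollary}
\begin{itemize}
\item[$(i)$] The identity component of $\Out(\La)$ is commutative and acts trivially on $\HH^*(\La)$.
\item[$(ii)$] For every $\Z$-grading of $\La$, the cohomology $\HH^*(\La)$ is concentrated in internal degree zero.
\item[$(iii)$] The isomorphism class of $\La$ is open in $\Alg_d$ if and only if $\HH^2(\La)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
The Lie algebra of $\Out(\La)$ is $\HH^1(\La)$, and it acts on $\HH^*(\La)$ by the bracket. This gives $(i)$. A grading is an action of the connected group $k^\times$, so $(ii)$ follows. For $(iii)$, the tangent spaces of $\Alg_d$ and of the isomorphism class of $\La$ are the spaces of $2$-cocycles and of $2$-coboundaries. By Theorem \ref{Smooth}, the class has codimension $\dim_k\HH^2(\La)$ at $\La$.
\end{proof}

We turn to self-injective algebras. For $r\geq 3$, the \emph{$r$-fold trivial extension} $T=T_r(\La)$ has a complete set of orthogonal idempotents $e_i$, $i\in\Z/r$, with $e_iTe_i=\La$, $e_iTe_{i-1}=D\La$ and $e_iTe_j=0$ otherwise. Its multiplication is given by the bimodule structure of $D\La$.

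\begin{proposition}\label{TrivialExtension}
For $r\geq 3$, the deformations of $T_r(\La)$ are unobstructed.
\end{proposition}

\begin{proof}
Let $A$ be a deformation of $\La$ and $\chi$ be an automorphism of $A$ which is the identity modulo $\fm$. Define a deformation $T_r(A,\chi)$ of $T_r(\La)$ by replacing each $\La$ by $A$, one copy of $D\La$ by $(\omega_A)_\chi$, and the other copies by $\omega_A$.

Every deformation $\Ga$ of $T_r(\La)$ over a test ring $R$ is of this form. To see this, lift the idempotents $e_i$, and put $A_i=e_i\Ga e_i$ and $N_i=e_i\Ga e_{i-1}$. The other components $e_i\Ga e_j$ vanish. In particular $N_iN_{i-1}=0$, since $r\geq 3$. Lemma \ref{Twist}, applied to $\Hom_R(N_i,R)$, gives an isomorphism $A_i\simeq A_{i-1}$ of deformations of $\La$ under which $N_i$ becomes $\omega_{A_i}$. We use $r-1$ of these isomorphisms to identify all the $A_i$ with $A=A_0$. The remaining one provides $\chi$.

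Now let $R\rt R'$ be a surjection of test rings and let $T_r(A',\chi')$ be a deformation over $R'$. By Theorem \ref{Smooth}, $A'$ lifts to a deformation $A$ over $R$. By Theorem \ref{Main}$(ii)$, the derivation $\log\chi'$ lifts to a derivation $\delta$ of $A$, which necessarily has values in $\fm A$. Then $T_r(A,\exp\delta)$ is the required lift.
\end{proof}

\section{$n\Z$-cluster tilting modules in families}
Our aim in this section is to prove Theorem 2. We begin with the usual semicontinuity statements.

\begin{remark}\label{Semicontinuity}
Let $S$ be an affine scheme of finite type over $k$ and $\CA$ be an $\CO(S)$-algebra. Let $M$ and $N$ be $\CA$-modules, and assume that $\CA$, $M$ and $N$ are finitely generated projective over $\CO(S)$. Fibres at $s\in S$ are indicated by a subscript.
\begin{itemize}
\item[$(i)$] The bar resolution gives a complex of finitely generated projective $\CO(S)$-modules whose fibre at $s$ computes $\Ext^*_{\CA_s}(M_s,N_s)$. So the vanishing of $\Ext^i_{\CA_s}(M_s,N_s)$ is an open condition. Where $\Ext^1$ vanishes, $\Hom_\CA(M,N)$ is locally free and its formation commutes with passage to the fibres.
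\item[$(ii)$] Let $\Om M=\Ker(M\otimes_{\CO(S)}\CA\rt M)$. Then $M_s$ has projective dimension at most $g$ if and only if $\Ext^1_{\CA_s}((\Om^gM)_s,(\Om^{g+1}M)_s)=0$. So this is an open condition. Apply this to the bimodule $\CA$, and to the dual of $\CA$ as a left and as a right module. It follows that having global dimension at most $g$, being Iwanaga-Gorenstein, and being self-injective are open conditions on $\CA_s$.
\item[$(iii)$] Assume that the fibre at $s$ of a perfect complex of $\CO(S)$-modules has cohomology only in degree zero. Then, near $s$, the complex is isomorphic to a locally free module.
\end{itemize}
\end{remark}

\begin{proposition}\label{Open}
Each of the following conditions defines an open subset of $\Alg_d$.
\begin{itemize}
\item[$(i)$] $\La$ has finite global dimension and is fractionally Calabi-Yau of dimension $(m,l)$.
\item[$(ii)$] $\La$ is $n$-representation-finite, where $n\geq 1$.
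\item[$(iii)$] $\La$ has an $n$-cluster tilting module, where $n\geq 3$.
\item[$(iv)$] $\La$ has an $n\Z$-cluster tilting module, where $n\geq 3$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\La$ satisfy the condition in question. Let $\CA$ be the universal algebra over an affine neighbourhood $S$ of $\La$, which we shrink when necessary, and let $\omega=\Hom_{\CO(S)}(\CA,\CO(S))$. In cases $(i)$ and $(ii)$ we may assume that $\CA$ has projective dimension at most $\gldim\La$ as a bimodule. Then the powers $\omega^j$ are perfect over $\CO(S)$.

$(i)$ By Remark \ref{Semicontinuity}$(iii)$, we may assume that $Y=\omega^l[-m]$ is a bimodule which is projective over $\CO(S)$. Over the local ring $(\CO,\fm)$ of $S$ at $\La$, represent the perfect complex $\RHom_{\CA^e}(\CA,Y)$ by a minimal complex $K$ of free modules. By Theorem \ref{Main}, $K\otimes\CO/\fm^j$ has free cohomology for every $j$. Being bounded and minimal, it has zero differential. By Krull's intersection theorem, the differential of $K$ is zero. Hence an isomorphism from $\La$ to the fibre of $Y$ extends to a morphism of bimodules $\CA\rt Y$ near $\La$. This morphism is bijective on a smaller neighbourhood.

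$(ii)$ Let $e_1,\ldots,e_r$ be a complete set of primitive orthogonal idempotents of $\La$. They lift to $\CA$ on an \'etale neighbourhood of $\La$. \'Etale maps are open, so we may work there. By Proposition \ref{Criteria}$(iii)$, for each $i$ there is $j\geq 0$ such that the fibre of $e_i\omega^{j+1}[-nj]$ at $\La$ is a projective module. By Remark \ref{Semicontinuity}, the same holds at all nearby points $s$. Every indecomposable injective $\CA_s$-module is a direct summand of some $e_i\omega_s$. So $\CA_s$ is $n$-representation-finite, again by Proposition \ref{Criteria}$(iii)$.

$(iii)$ Let $M$ be an $n$-cluster tilting $\La$-module. Let $V$ be the scheme of pairs consisting of a point of $S$ and a module structure, over the corresponding algebra, on the vector space $M$. The obstructions to lifting $M$ along deformations of $\La$ lie in $\Ext^2_\La(M,M)$, which is zero since $n\geq 3$. So the projection $V\rt S$ is smooth, and hence open, near $(\La,M)$. It is therefore enough to verify the conditions of Proposition \ref{Criteria}$(i)$ at the points of $V$ near $(\La,M)$.

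The vanishing of $\Ext^i(M,M)$ for $0<i<n$ persists by Remark \ref{Semicontinuity}$(i)$. As $\Ext^1_\La(M,M)=0$, the endomorphism algebras form a locally free family, so the bound on their global dimension persists as well. For a suitable $a$, there are an epimorphism $M^{\oplus a}\rt\La$ and a monomorphism $D\La\rt M^{\oplus a}$. They extend to a neighbourhood, because $\Ext^1_\La(M,\La)=0=\Ext^1_\La(D\La,M)$. There they remain an epimorphism and a monomorphism, and so they split.

$(iv)$ By Proposition \ref{Criteria}$(ii)$, we only have to add finitely many vanishing conditions to the proof of $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Part $(1)$ follows from Proposition \ref{Open}$(i),(ii)$ and Theorem \ref{Smooth}. Part $(2)$ follows from Proposition \ref{Open}$(iii),(iv)$ and Remark \ref{Semicontinuity}$(ii)$.

For $(3)$, let $M$ be the $n$-cluster tilting $\La$-module. The objects $M[nj]$, $j\in\Z$, additively generate an $n$-cluster tilting subcategory of the bounded derived category of $\La$ \cite{I2}, which is the stable category of the repetitive algebra. Darp\"o and Iyama \cite[Section 2]{DI} proved that the push-down of this subcategory, together with the projective modules, gives an $n$-cluster tilting module over the self-injective algebra $T_n(\La)$. The push-down commutes with syzygies, so this module is $n\Z$-cluster tilting. The assertion now follows from $(2)$, Remark \ref{Semicontinuity}$(ii)$ and Proposition \ref{TrivialExtension}.
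\end{proof}

\begin{corollary}
For every $d$ there is an integer $l(d)\geq 1$ such that, for every $d$-dimensional fractionally Calabi-Yau algebra $\La$ of finite global dimension, $(D\La)^{l(d)}$ is a shift of $\La$.
\end{corollary}

\begin{proof}
Since $\Alg_d$ is noetherian, the union of the open sets of Proposition \ref{Open}$(i)$ is the union of finitely many of them. Take a common multiple of the corresponding integers $l$.
\end{proof}

\section{Observation}
For $n=1$, Proposition \ref{Open}$(iii)$ is Gabriel's theorem. The following example shows that it fails for $n=2$.

Let $Q$ be the oriented cycle with vertex set $\Z/2$, and let $x\in kQ$ be the sum of its two arrows. Then $x^2$ is central and $kQ$ is free of rank $4$ over $k[x^2]$. So
\[\La_s=kQ/\big((x^2-s)^2\big),\qquad s\in k,\]
is a family of $8$-dimensional algebras.

The algebra $\La_0$ is the self-injective Nakayama algebra with two simple modules $S_0,S_1$ and Loewy length $4$. It has a $2$-cluster tilting module. This is a case of the classification in \cite{DI}, and can be checked as follows. Let $N=\Om S_1\simeq\Om^{-1}S_1$, the uniserial module of length $3$ with top and socle $S_0$. Let $Y$ be an indecomposable non-projective module with top $S_i$ and socle $S_j$. Then $\Om Y$ has top $S_{j+1}$ and $\Om^{-1}Y$ has socle $S_{i+1}$. Hence
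\begin{align*}
\Ext^1(S_0,Y)\neq 0&\iff i=1, & \Ext^1(N,Y)\simeq\underline{\Hom}(S_1,Y)\neq 0&\iff j=1,\\
\Ext^1(Y,S_0)\neq 0&\iff j=1, & \Ext^1(Y,N)\simeq\underline{\Hom}(Y,S_1)\neq 0&\iff i=1.
\end{align*}
The only such modules $Y$ with $i=j=0$ are $S_0$ and $N$. So $\La_0\oplus S_0\oplus N$ is $2$-cluster tilting.

For $s\neq 0$, the element $x$ is invertible in $\La_s$, and $\La_s$ is Morita equivalent to $k[y]/(y^2)$. Over this algebra the simple module has a self-extension, so a $2$-cluster tilting module would be projective. This is impossible, as the algebra is not semisimple. Therefore the algebras with a $2$-cluster tilting module do not form an open subset of $\Alg_8$.

\end{document}
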